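\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Order}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{{\noindent\bf{Proof.}}}
\newcommand{\QED}{\hfill$\square$\bigbreak}

\begin{document}

\title{A short proof of the stability criterion for\\ heteroclinic cycles in pluridimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
A robust heteroclinic cycle is in pluridimensions when the invariant subspaces that carry its connections differ in dimension.
Castro and Rucklidge described four such cycles in~$\R^4$ and showed that each is asymptotically stable if a product~$\delta$ of transition matrices exceeds one, and unstable if $\delta<1$.
We give one short proof for all four cycles, with no local or global maps and no linearisability assumption.
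An explicit monomial excludes interior trajectories that stay near the cycle for all negative time, and a compactness argument deals with trajectories in the boundary.
The same monomial identifies $\delta$ as the growth factor of the logarithm of the small coordinate.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Heteroclinic cycles occur robustly in population models and in symmetric systems, as has been known since the examples of May and Leonard~\cite{May1975} and Guckenheimer and Holmes~\cite{Guckenheimer1988}.
Their stability is most often decided with return maps, following Krupa and Melbourne~\cite{Krupa1995,Krupa2004}.
The transition matrix criteria in~\cite{Krupa2004,Podvigina2012,Garrido2019} concern cycles whose connections lie in invariant subspaces of a common dimension.

Castro and Rucklidge~\cite{Castro2025} allowed this dimension to vary.
Their main result, reached in Section~4.4 of their paper, is the stability criterion stated as Theorem~\ref{th:main} below.
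To obtain it they assume that the flow is linearisable at the equilibria and construct four kinds of global map and two kinds of local map.
They then estimate the relative sizes of competing contracting coordinates, derive four kinds of transition matrix, and multiply these around each of four cycles.

The closest earlier work is that of Hofbauer~\cite{Hofbauer1994} (see also~\cite[Chapter~17]{Hofbauer1998}), who uses monomials as average Lyapunov functions.
His criterion for cycles with one-dimensional unstable manifolds does not require contracting eigenvalues, and so offers a second route to Theorem~\ref{th:main}.
On that route, the theory of M-matrices supplies the exponents of the monomial, and an average Lyapunov function theorem gives attraction to the boundary of the orthant.
This is combined with asymptotic stability of the cycle within the boundary, which needs an argument of its own.
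Finally, a condition on principal minors has to be matched with~$\delta$.

In this article we keep Hofbauer's monomial and shorten the rest in two ways.
First, the equilibrium without contracting eigenvalues, which obstructs the usual theory, makes the equations for the exponents triangular.
Three substitutions give the exponents and a fourth gives~$\delta$, so no matrix theory is needed.
Second, we ask only which trajectories stay near the cycle for all \emph{negative} time.
This question can be answered separately in the interior and in each coordinate hyperplane, and there are no estimates to combine afterwards.

The dynamical tools are classical.
Testing stability with negative semi-orbits goes back to Zubov and to Ura and Kimura (see~\cite{Bhatia1970}), and was brought into persistence theory by Hofbauer~\cite{Hofbauer1989} and Garay~\cite{Garay1989}.
The exit-point argument in Lemma~\ref{lem:boundary} is the one behind the Butler--McGehee lemma~\cite{Freedman1984}.
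We prove what we need of these, and quote only the stable manifold theorem.

Section~\ref{sec:preliminaries} fixes notation, and Section~\ref{sec:pluri} describes the cycles and states the criterion.
The proof is in Section~\ref{sec:stability}.
Section~\ref{sec:examples} evaluates the exponents for the examples of~\cite{Castro2025}, and Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Preliminaries}\label{sec:preliminaries}

Let $\dot x=f(x)$ be a $C^1$ differential equation on~$\R^4$ that leaves every coordinate hyperplane invariant.
It can be written as
\begin{equation}\label{eq:ode}
\dot x_k=x_k\,g_k(x),\qquad k=1,\dots,4,
\end{equation}
with $g_k$ continuous.
If the $k$th coordinate of an equilibrium~$\xi$ is non-zero, then $g_k(\xi)=0$.
If it is zero, then $g_k(\xi)$ is the eigenvalue of $Df(\xi)$ in the $x_k$~direction.

As in~\cite{Castro2025}, coordinates are non-negative, so all trajectories and neighbourhoods are taken in $\R^4_+=[0,\infty)^4$.
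A trajectory either lies in a coordinate hyperplane or is \emph{positive}, meaning that all its coordinates are positive at all times.
We write $N_\varepsilon(Y)$ for the closed $\varepsilon$-neighbourhood of a compact set~$Y$.
A compact invariant set~$X$ is \emph{stable} if, for each $\eta>0$, trajectories that start sufficiently near~$X$ remain in~$N_\eta(X)$ for $t\geq0$.
It is \emph{asymptotically stable} if they also converge to~$X$.

We use the following part of the stable manifold theorem~\cite[Chapter~IX]{Hartman1964}.
\begin{itemize}
\item[(S)] Let $B$ be a sufficiently small closed ball centred at a hyperbolic equilibrium~$\xi$.
A trajectory that stays in~$B$ for all $t\geq0$ tends to~$\xi$ as $t\to\infty$, and one that stays in~$B$ for all $t\leq0$ tends to~$\xi$ as $t\to-\infty$.
\end{itemize}

\section{The four cycles in pluridimensions}\label{sec:pluri}

Let $X$ be a heteroclinic cycle of~\eqref{eq:ode}, made up of equilibria $\xi_1,\dots,\xi_4$ and trajectories~$\gamma_i$ from $\xi_i$ to~$\xi_{i+1}$, with indices taken modulo~$4$.
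We assume the following.
\begin{enumerate}
\item[(H1)] With $+$ standing for a positive entry and $*$ for a non-negative one,
\[
\xi_1=(+,0,0,0),\quad \xi_2=(+,+,0,0),\quad \xi_3=(0,*,+,0),\quad \xi_4=(0,0,*,+).
\]
\item[(H2)] At $\xi_i$, the eigenvalue $e_i=g_{i+1}(\xi_i)$ is positive and the other three eigenvalues have negative real part.
\end{enumerate}
Each $*$ is either zero or positive, and the resulting possibilities are Cases~1--4 of~\cite{Castro2025}; see Table~\ref{table:cases}.
In all of them $\gamma_1$ has two non-zero coordinates and $\gamma_2$ has three, so $X$ is in pluridimensions.

The assumptions have two immediate consequences.
\begin{itemize}
\item[(F1)] For $k\neq i+1$, the ratio
\[
r_{ik}=-g_k(\xi_i)/e_i
\]
is zero if the $k$th coordinate of~$\xi_i$ is positive, and is positive otherwise.
In particular $r_{ii}=r_{21}=0$, while $r_{24}$, $r_{14}$ and $r_{42}$ are positive.

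\item[(F2)] A trajectory in $\R^4_+$ that tends to~$\xi_i$ as $t\to-\infty$ lies in~$X$.
Indeed, by~(H2) the unstable manifold of~$\xi_i$ is a curve transverse to the hyperplane $x_{i+1}=0$, so $\gamma_i$ is its only branch in~$\R^4_+$.
\end{itemize}

Define
\begin{equation}\label{eq:delta}
\delta=(r_{24}r_{13}+r_{14})(r_{42}r_{31}+r_{32})+r_{24}r_{43}r_{31}.
\end{equation}
In~\cite{Castro2025} the ratio $r_{ik}$ is called $a_i^{(k)}$ or $b_i^{(k)}$, according to whether the eigenvalue is contracting or transverse.
The last column of Table~\ref{table:cases} shows the four products of transition matrices in~\cite[Section~4.4]{Castro2025}, multiplied out.
Each is equal to~\eqref{eq:delta}, and the proof will not distinguish between the cases.

\begin{table}[ht]
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|l|}
\hline
Case & $\xi_3$ & $\xi_4$ & Zero in~\eqref{eq:delta} & Product of transition matrices\\
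\hline
1 & axis & plane & $r_{43}$ &
$(b_2^{(4)}a_1^{(3)}+a_1^{(4)})(b_4^{(2)}a_3^{(1)}+a_3^{(2)})$\\
\hline
2 & axis & axis & none &
$(b_2^{(4)}b_1^{(3)}+a_1^{(4)})(b_4^{(2)}a_3^{(1)}+a_3^{(2)})+b_2^{(4)}a_4^{(3)}a_3^{(1)}$\\
\hline
3 & plane & axis & $r_{32}$ &
$(b_2^{(4)}b_1^{(3)}+a_1^{(4)})\,a_4^{(2)}a_3^{(1)}+b_2^{(4)}a_4^{(3)}a_3^{(1)}$\\
\hline
4 & plane & plane & $r_{32}$, $r_{43}$ &
$(b_2^{(4)}a_1^{(3)}+a_1^{(4)})\,a_4^{(2)}a_3^{(1)}$\\
\hline
\end{tabular}
\end{center}
\caption{The positions of $\xi_3$ and $\xi_4$ in the four cases, and the numbers $\delta_1,\dots,\delta_4$ of~\cite{Castro2025}.\label{table:cases}}
\end{table}

\begin{theorem}[Castro and Rucklidge~\cite{Castro2025}]\label{th:main}
Let $X$ satisfy (H1) and (H2).
If $\delta>1$, then $X$ is asymptotically stable.
If $\delta<1$, then $X$ is unstable; in fact, it has a neighbourhood that contains no positive trajectory for all $t\geq0$.
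\end{theorem}

\section{Stability of the cycles}\label{sec:stability}

In this section we construct the monomial, prove two lemmas about trajectories near~$X$, and deduce Theorem~\ref{th:main}.
The last subsection, which is not needed for that theorem, recovers the meaning of~$\delta$ as a growth factor.

\subsection{The monomial}

For a small real parameter~$s$, define successively
\begin{equation}\label{eq:exponents}
\begin{aligned}
p_3&=r_{24}+s, &\qquad p_2&=r_{13}p_3+r_{14}+s,\\
p_1&=r_{42}p_2+r_{43}p_3+s, &\qquad \delta(s)&=r_{31}p_1+r_{32}p_2+s.
\end{aligned}
\end{equation}
Then $\delta(0)=\delta$, and by~(F1) the $p_k$ are positive when $|s|$ is small.
The monomial
\[
V(x)=x_1^{p_1}x_2^{p_2}x_3^{p_3}x_4
\]
is therefore bounded on bounded sets.
Along positive trajectories,
\begin{equation}\label{eq:logV}
\frac{d}{dt}\log V=\varphi,\qquad\text{where}\quad \varphi=p_1g_1+p_2g_2+p_3g_3+g_4.
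\end{equation}
The four equations~\eqref{eq:exponents} say, in order, that
\begin{equation}\label{eq:rates}
\varphi(\xi_2)=se_2,\qquad \varphi(\xi_1)=se_1,\qquad \varphi(\xi_4)=se_4,\qquad
\varphi(\xi_3)=\bigl(1-\delta(s)+s\bigr)e_3.
\end{equation}
Thus, if $\delta>1$, a small $s<0$ makes $\varphi$ negative at all four equilibria.
If $\delta<1$, a small $s>0$ makes $\varphi$ positive at all four.

\subsection{Trajectories near the cycle}

The first lemma says that the equilibria determine the sign of long time averages.
Theorem~\ref{th:main} uses only the case $Y=X$.

\begin{lemma}\label{lem:average}
Let $Y\subset X$ be compact, and let $\psi$ be a continuous function on~$\R^4_+$ that is negative at every equilibrium in~$Y$.
There are $\varepsilon,c,C>0$ such that every trajectory segment $x([0,t])$ contained in~$N_\varepsilon(Y)$ satisfies
\[
\int_0^t\psi(x(\tau))\,d\tau\leq C-ct.
\]
\end{lemma}

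\proof{}
Choose $a>0$ with $\psi<-a$ at the equilibria in~$Y$.
The compact set $Y\cap\{\psi\geq-a\}$ contains no equilibrium, so each of the four connections spends only a finite time in it.
Hence, for some large~$T$, the integral of~$\psi$ is less than~$-1$ over every segment of duration~$T$ in~$Y$.
The same holds in~$N_\varepsilon(Y)$ for small~$\varepsilon$, since otherwise segments with integral at least~$-1$ would accumulate on such a segment in~$Y$.
Now divide $[0,t]$ into $\lfloor t/T\rfloor$ intervals of length~$T$ and a remainder, whose contribution is bounded.
\QED

The monomial gives no information in the coordinate hyperplanes.
There we use the fact that none of them contains the whole cycle.

\begin{lemma}\label{lem:boundary}
For small $\varepsilon>0$, a trajectory in a coordinate hyperplane that stays in~$N_\varepsilon(X)$ for all $t\leq0$ lies in~$X$.
\end{lemma}

\proof{}
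Otherwise there are trajectories $x^n$, not in~$X$ and all in one hyperplane $x_k=0$, with $x^n(t)\in N_{1/n}(X)$ for $t\leq0$.
Let $K$ be the set of all accumulation points of sequences $x^n(t_n)$ with $t_n\leq0$.
This is a non-empty closed subset of $X\cap\{x_k=0\}$, invariant in negative time.
So if $K$ meets~$\gamma_i$ then it contains~$\xi_i$; in particular, $K$ contains an equilibrium.

Suppose that $\xi_i\in K$, with $x^n(t_n)\to\xi_i$ along a subsequence, and take a ball~$B$ about~$\xi_i$ as in~(S).
Followed backwards from time~$t_n$, the trajectory~$x^n$ must leave~$B$, by (S) and~(F2).
Let $z^n$ be the first point at which it meets the bounding sphere.
The time between $z^n$ and $x^n(t_n)$ tends to infinity, because $\xi_i$ is an equilibrium.
Hence an accumulation point $z\in K$ of the~$z^n$ has its whole forward trajectory in~$B$, and this trajectory tends to~$\xi_i$ by~(S).
As $z\in X$ and $z\neq\xi_i$, we have $z\in\gamma_{i-1}$, and so $\xi_{i-1}\in K$.

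It follows that $K$ contains all four equilibria.
This is a contradiction, since the $k$th coordinate of~$\xi_k$ is positive.
\QED

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{The unstable case.}
Let $\delta<1$, and choose $s$ so that $\varphi>0$ at the equilibria.
By~\eqref{eq:logV} and Lemma~\ref{lem:average} with $\psi=-\varphi$, a positive trajectory satisfies $V(x(t))\geq e^{ct-C}V(x(0))$ for as long as it remains in~$N_\varepsilon(X)$.
Since $V$ is bounded there, the trajectory leaves~$N_\varepsilon(X)$.
Positive trajectories start arbitrarily near~$X$, so $X$ is unstable.

\paragraph{The stable case.}
Let $\delta>1$, choose $s$ so that $\varphi<0$ at the equilibria, and take $\varepsilon$ small enough for both lemmas, with $\psi=\varphi$.
A positive trajectory that stayed in~$N_\varepsilon(X)$ for all negative time would satisfy
\[
0<V(x(0))\leq e^{C-ct}\,V(x(-t))\longrightarrow0\qquad\text{as }t\to\infty,
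\]
which is impossible.
Together with Lemma~\ref{lem:boundary}, this shows that
\begin{equation}\label{eq:past}
\text{every trajectory that stays in $N_\varepsilon(X)$ for all $t\leq0$ lies in $X$.}
\end{equation}

Let $0<\eta\leq\varepsilon$, and suppose that trajectories starting closer and closer to~$X$ reach distance~$\eta$ from~$X$, for the first time at points~$y^n$.
The times they take tend to infinity, because $X$ is compact and invariant.
An accumulation point of the~$y^n$ is then at distance~$\eta$ from~$X$ and has its whole backward trajectory in~$N_\eta(X)$, contrary to~\eqref{eq:past}.
So $X$ is stable.
The $\omega$-limit set of any point sufficiently near~$X$ is now an invariant subset of~$N_\varepsilon(X)$, and lies in~$X$ by~\eqref{eq:past}.
Hence $X$ is asymptotically stable.
\QED

\subsection{The growth factor around the cycle}

Castro and Rucklidge also find that one turn around the cycle multiplies $\log x_4$, measured near~$\gamma_2$, by~$\delta$ to leading order.
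This follows from~\eqref{eq:rates} by using both signs of~$s$.

Fix points $q\in\gamma_2$ and $q'\in\gamma_3$, so that $q=(+,+,+,0)$ and $q'_4>0$.
They divide~$X$ into a closed arc~$Y$ containing~$\xi_3$ and a closed arc~$Y'$ containing $\xi_4$, $\xi_1$ and~$\xi_2$.
An \emph{$\varepsilon$-circuit} is a segment of a positive trajectory that runs from a point~$u$ to a point~$v$ inside~$N_\varepsilon(Y)$, and then to a point~$w$ inside~$N_\varepsilon(Y')$, where $u$ and~$w$ are within~$\varepsilon$ of~$q$ and $v$ is within~$\varepsilon$ of~$q'$.

Every positive trajectory starting sufficiently near~$q$ makes an $\varepsilon$-circuit.
Indeed, it cannot remain in a small ball about~$\xi_i$, where $x_{i+1}$ grows exponentially.
By the exit-point argument of Lemma~\ref{lem:boundary}, run forwards, a trajectory passing close enough to~$\xi_i$ leaves this ball as near to~$\gamma_i$ as we wish, and so follows~$\gamma_i$ towards~$\xi_{i+1}$.

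\begin{theorem}\label{th:factor}
Let $X$ satisfy (H1) and (H2).
Then $\log w_4/\log u_4\to\delta$ as $\varepsilon\to0$, uniformly over all $\varepsilon$-circuits.
\end{theorem}

\proof{}
Fix a small $s<0$ and put $W(x)=x_1^{p_1}x_2^{p_2}x_3^{p_3}x_4^{\delta(s)}$.
By~\eqref{eq:rates}, the logarithmic derivative of~$W$ along the flow takes the value $se_3$ at~$\xi_3$, and that of~$V$ takes the value $se_i$ at the other three equilibria.
Lemma~\ref{lem:average}, applied on~$Y'$ and on~$Y$, gives for small~$\varepsilon$
\[
\log V(w)\leq\log V(v)+\Order(1),\qquad \log W(v)\leq\log W(u)+\Order(1).
\]
Near~$q'$ the difference $\log V-\log W$ is bounded, and near~$q$ the logarithms of $x_1$, $x_2$ and~$x_3$ are bounded.
Hence $\log w_4\leq\delta(s)\log u_4+\Order(1)$.
For small $s>0$, the same argument gives the opposite inequality.
Divide by $\log u_4$, which tends to~$-\infty$ as $\varepsilon\to0$, and then let $s\to0$ from each side.
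\QED

\section{Specific examples}\label{sec:examples}

As a check, Table~\ref{table:examples} evaluates~\eqref{eq:exponents} at $s=0$ for the four stable parameter sets in~\cite[Section~5]{Castro2025}.
The last column agrees with the values reported there.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $p_3$ & $p_2$ & $p_1$ & $\delta$\\
\hline
1 & 1.62500 & 1.08654 & 1.62981 & 1.08654\\
2 & 1.28571 & 0.73810 & 3.38571 & 1.07708\\
3 & 1.28571 & 0.73810 & 4.23214 & 1.05804\\
4 & 1.28571 & 0.98413 & 4.42857 & 1.10714\\
\hline
\end{tabular}
\end{center}
\caption{Exponents and growth factors for the parameter sets labelled~(a) in~\cite{Castro2025}.\label{table:examples}}
\end{table}

\section{Discussion}\label{sec:discussion}

We have proved the criterion of~\cite{Castro2025} in all four cases, together with the growth factor, for vector fields that are only~$C^1$.
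Resonances and complex radial eigenvalues are allowed, and no restriction is placed on equilibria outside the cycle.
As in~\cite{Castro2025}, nothing is asserted about stability when $\delta=1$.

The proof never distinguishes contracting from transverse eigenvalues, which is why equilibria with none, or with two, of the former need no special treatment.
The radial eigenvalues enter only through (S) and~(F2).
The step up in dimension at~$\xi_2$ appears as the identity $r_{21}=0$, which allows the substitutions~\eqref{eq:exponents} to begin.

Only those substitutions are specific to four dimensions.
Consider a cycle of any number of distinct hyperbolic equilibria for $\dot x_k=x_kg_k(x)$ in~$\R^n_+$, satisfying~(F2).
Take exponents $p_k\geq0$, with $p_k=0$ for any coordinate that vanishes at every equilibrium of the cycle.
The proof of Theorem~\ref{th:main} applies with $V=\prod_{p_k>0}x_k^{p_k}$, using the monomial where $V>0$ and Lemma~\ref{lem:boundary} where $V=0$.
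It gives asymptotic stability if $\sum_kp_kg_k(\xi_i)<0$ for all~$i$, and instability if these sums are all positive.
These are Hofbauer's inequalities~\cite{Hofbauer1994}, so in higher dimensions the remaining task is again to find the exponents.

\end{document}
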